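\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theoremO}{Theorem}
\renewcommand{\thetheoremO}{\Alph{theoremO}}

\newcommand{\SC}{{\mathbb C}} \newcommand{\SD}{{\mathbb D}}
\newcommand{\SR}{{\mathbb R}} \newcommand{\ST}{{\mathbb T}}
\newcommand{\cD}{\overline{\mathbb D}} \newcommand{\cB}{{\mathcal B}}
\newcommand{\om}{\omega} \newcommand{\Om}{\Omega} \newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi} \newcommand{\ze}{\zeta} \newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}} \newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Uniqueness of harmonic Riemann mappings]{A Carleson measure criterion for the uniqueness of harmonic Riemann mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

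\begin{abstract}
The Hengartner--Schober theorem provides a normalized harmonic mapping of the unit disk onto a given domain with a prescribed dilatation. The known uniqueness theorems for this mapping restrict the shape of the domain. We prove one that holds for every simply connected domain, under a condition on the dilatation alone.

We also show that the condition cannot be weakened. If $\om$ is a bounded analytic function, then uniqueness holds for all domains and all small multiples of $\om$ if and only if $|\om'|\,dA$ is a Carleson measure. For polynomial dilatations of degree $N$, the threshold for uniqueness in the supremum norm has the exact order $(\log N)^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Harmonic Riemann mappings} Let $\om$ be analytic in the unit disk $\SD$, with $\|\om\|_\infty<1$. A harmonic function $f=h+\overline g$ has dilatation $\om$ if $g'=\om h'$, that is, if
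\begin{equation}\label{belt}
\overline{f_{\bar z}}=\om f_z .
\end{equation}
We call such a function a \emph{solution}. Given a simply connected domain $\Om$ and points $z_0\in\SD$, $w_0\in\Om$, a \emph{harmonic Riemann mapping} is a univalent solution with
\[
f(\SD)=\Om,\qquad f(z_0)=w_0,\qquad f_z(z_0)>0 .
\]
The basic existence theorem is due to Hengartner and Schober.

\begin{theoremO}[\cite{HS}]\label{thm-HS}
If $\Om$ is bounded and $\partial\Om$ is locally connected, then a harmonic Riemann mapping exists for every choice of $\om$, $z_0$ and $w_0$.
\end{theoremO}

Deciding when this mapping is unique is an old problem; see \cite[Ch.~7]{Du} and \cite{BL}. The classical argument with the Schwarz lemma is not available, because $f^{-1}\circ F$ need not be analytic when $f$ and $F$ are solutions. Uniqueness for symmetric data goes back to Gergen and Dressel \cite{GD}. Without symmetry, the principal result is that of Bshouty, N.~Hengartner and W.~Hengartner.

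\begin{theoremO}[\cite{BHH}]
If $\Om$ is a bounded domain, strictly starlike with respect to $w_0$, then the harmonic Riemann mapping is unique.
\end{theoremO}

Theorem~\ref{thm-HS} has a version for $\|\om\|_\infty=1$, in which the mapping need not be onto. For that version Weitsman \cite{We} gave a counterexample to uniqueness. Positive results were obtained for convex domains and finite Blaschke products in \cite{BLW}, and for strictly starlike domains in \cite{BL2}.

Each of these uniqueness theorems places a geometric restriction on $\Om$. We ask which dilatations require none. Let us say that $\om$ has the \emph{uniqueness property} if there is at most one harmonic Riemann mapping for every simply connected $\Om\subset\SC$ and all $z_0$, $w_0$. Constants have this property, since the solutions are then affine images of analytic functions. We know of no other example in the literature.

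\subsection{Radial variation} The hyperbolic derivative of $\om$ and its norm are
\[
\om^*(z)=\frac{(1-|z|^2)\,\om'(z)}{1-|\om(z)|^2},\qquad \|\om^*\|=\sup_{\SD}|\om^*| .
\]
Hern\'andez and Mart\'in \cite{HM15} for the disk, and Efraimidis \cite{Ef} for quasidisks, obtained univalence criteria from the following principle: when $\|\om^*\|$ is small, a question about $h+\overline g$ can be transferred to the analytic functions $h+ag$ attached to its affine transforms. We will see that uniqueness is also governed by $\om^*$, but through an integral norm. With $\vp_a(z)=(a+z)/(1+\bar az)$, let
\[
V(\om)=\sup_{a\in\SD}\int_0^{2\pi}\!\!\int_0^1\big|\om^*\big(\vp_a(re^{i\theta})\big)\big|\,\frac{dr}{1-r^2}\,d\theta .
\]
The inner integral is the hyperbolic length of the image under $\om$ of a geodesic ray from $a$.

The quantity $V(\om)$ is finite exactly when $|\om'|\,dA$ is a Carleson measure, where $dA$ denotes area. This is the case if $\om'$ is bounded. On the other hand, Rudin \cite{Ru} constructed bounded analytic functions with infinite variation on almost every radius, so $V(\om)$ may be infinite however small $\|\om\|_\infty$ is.

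\subsection{Main results} Our first theorem assumes nothing about the target.

\begin{theorem}\label{thm-unique}
For every $k\in(0,1)$ there is a constant $c>0$ such that each $\om$ with $\|\om\|_\infty\leq k$ and $V(\om)\leq c$ has the uniqueness property.
\end{theorem}

For the proof we observe that the distortion of $\si=f^{-1}\circ F$ at $z$ is determined by $\om(z)$ and $\om(\si(z))$, so that $\Om$ drops out of the problem. Where $\si$ moves points by a bounded hyperbolic distance, we make $\si(z)-z$ analytic by a factor close to $1$. This step combines the similarity principle of Bers and Vekua \cite{Ve} with the $\bar\partial$-estimate from the proof of the corona theorem. The rest of the disk is controlled by a maximal function.

For small dilatations the Carleson condition is exactly what is needed.

\begin{theorem}\label{thm-char}
For a bounded analytic function $\om$ in $\SD$, these three conditions are equivalent.
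\begin{itemize}
\item[(i)] $|\om'|\,dA$ is a Carleson measure.
\item[(ii)] $t\om$ has the uniqueness property for all sufficiently small $t\in\SC$.
\item[(iii)] There are arbitrarily small $t\neq0$ for which the number of harmonic Riemann mappings with dilatation $t\om$ stays bounded as $\Om$ ranges over the Jordan domains with analytic boundary and $z_0,w_0$ vary.
\end{itemize}
\end{theorem}

The necessity of (i) comes from the following quantitative converse of Theorem~\ref{thm-unique}.

\begin{theorem}\label{thm-many}
There are absolute constants $k_0,C_0>0$ with the following property. If $\|\om\|_\infty\leq k_0$ and $V(\om)>C_0n$ for a positive integer $n$, then for some Jordan domain $\Om$ with analytic boundary and some $z_0,w_0$ there are at least $n$ harmonic Riemann mappings with dilatation $\om$.
\end{theorem}

Here the domain has to be built from $\om$. We take it to be the image of a solution $h+\overline g$, where $\log h'$ is chosen by a fixed point argument so that the difference of two nearby solutions turns a little at every scale. The geometry of the domain is controlled by the device used in \cite{Ef} for quasiconformal extension, which builds on \cite{HM13}: the functions $h+ag$ remain univalent for $a$ in a disk larger than $\SD$.

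Together, Theorems~\ref{thm-unique} and~\ref{thm-many} locate the threshold for polynomials.

\begin{corollary*}
Let $k_N$ be the supremum of those $k<1$ for which every polynomial $\om$ of degree at most $N$ with $\|\om\|_\infty\leq k$ has the uniqueness property. There is an absolute constant $C$ such that
\[
\frac{1}{C\sqrt{\log N}}\leq k_N\leq\frac{C}{\sqrt{\log N}},\qquad N\geq2 .
\]
\end{corollary*}

Theorem~\ref{thm-char} and the Corollary are proved in Section~\ref{sect-small}. Our constants are not explicit. We do not know whether Theorem~\ref{thm-many} extends to every $k<1$ with $C_0$ depending on $k$.

\section{Preliminaries}

\subsection{Green's function and Carleson measures} For $a\in\SD$ let
\[
G_a(z)=\log\left|\frac{1-\bar az}{z-a}\right|,\qquad P_a(z)=\frac{1-|a|^2}{|1-\bar az|^2},
\]
and put $G=G_0$. The mean of $G_a$ over $|z|=r$ is at most $\log(1/r)$, and that of $P_a$ is at most $1$. By conformal invariance, the inequalities $1-r^2\leq2\log(1/r)\leq(1-r^2)/r$ give
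\begin{equation}\label{green}
(1-|z|^2)P_a\leq 2G_a\leq(1-|z|^2)|\nabla G_a| .
\end{equation}
Area integrals are over $\SD$ unless otherwise indicated. For measurable $b$ we set
\[
\|b\|_*=\sup_{a\in\SD}\int|b|\,|\nabla G_a|\,dA .
\]
This norm is unchanged when $b$ is replaced by $(b\circ\vp_a)|\vp_a'|$. The Carleson norm of $|b|\,dA$ is comparable to $\sup_a\int|b|P_a\,dA$ \cite[Ch.~VI, \S3]{Ga}, which is at most $\|b\|_*$. Thus Carleson's embedding theorem \cite[Ch.~II, \S3]{Ga} gives
\begin{equation}\label{embed}
\int|b\,\phi|\,dA\leq C\|b\|_*\|\phi\|_{H^1},\qquad \phi\in H^1 .
\end{equation}

\subsection{The hyperbolic derivative} Let $d$ be the distance for the metric $|dz|/(1-|z|^2)$, so that
\[
\tanh d(z,w)=\left|\frac{z-w}{1-\bar zw}\right|,\qquad \sinh^2d(z,w)=\frac{|z-w|^2}{(1-|z|^2)(1-|w|^2)} .
\]
Throughout the paper $\|\om\|_\infty\leq k<1$, $K=(1+k)/(1-k)$ and
\[
p=\frac{\om'}{1-|\om|^2}.
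\]
Then $V(\om)=\|p\|_*=V(\om\circ\vp_a)$. Since $\log|p|$ is subharmonic, the circular means of $|p|$ increase. Applying this to each $\om\circ\vp_a$ we find
\begin{equation}\label{V-compare}
2\pi\|\om^*\|\leq V(\om)\leq2\sup_a\int|p|P_a\,dA .
\end{equation}
In particular, $V(\om)$ is comparable to the Carleson norm of $|\om'|\,dA$, with constants depending on $k$.

The Schwarz--Pick lemma for $\om/k$ gives $\|\om^*\|\leq k$. The Laplacian of $-\log(1-|\om|^2)$ is $4|p|^2$, so the Riesz decomposition gives
\begin{equation}\label{energy}
\int G_a|p|^2\,dA\leq\frac\pi2\log\frac1{1-k^2}\leq2k^2\qquad\text{if } k\leq\tfrac13 .
\end{equation}

\subsection{Affine normalization} To a solution $w$ we apply, at each point, the affine map that cancels the dilatation at that point:
\begin{equation}\label{def-Y}
Y=\frac{w-\bar\om\,\bar w}{1-|\om|^2},\qquad\text{so that}\qquad w=Y+\bar\om\overline Y .
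\end{equation}
Then $w_z=Y_z+\bar\om\overline{Y_{\bar z}}$ and $w_{\bar z}=Y_{\bar z}+\overline{\om'}\,\overline Y+\bar\om\overline{Y_z}$. Hence \eqref{belt} becomes
\begin{equation}\label{vekua}
Y_{\bar z}=-\bar p\,\overline Y .
\end{equation}
If $w(0)=0$, then $Y(z)=w_z(0)z+O(|z|^2)$.

\subsection{Quasiconformal mappings}\label{sub-qc} A univalent solution is $K$-quasiconformal. By Lewy's theorem \cite{Du}, a harmonic mapping has nonzero Jacobian wherever it is locally injective. We will also use the following results; for the first two see \cite{AIM,LV}.

\emph{Mori's theorem.} A $K$-quasiconformal map $\chi$ of $\SD$ onto itself with $\chi(0)=0$ extends to a homeomorphism of $\cD$, and $|\chi(z)-\chi(\ze)|\leq16|z-\ze|^{1/K}$. These maps form a compact family under uniform convergence.

\emph{Sto\"ilow's factorization.} A nonconstant solution can be written as $\Psi\circ\chi$, with $\Psi$ analytic in $\SD$ and $\chi$ as in Mori's theorem.

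\emph{Bojarski's mapping theorem} (\cite{Bo}; see also \cite[Ch.~9]{AIM}). If $\Om$ is a Jordan domain, $w_0\in\Om$ and $w_1\in\partial\Om$, then there is a quasiconformal map $F$ of $\SD$ onto $\Om$ that satisfies \eqref{belt}, $F(0)=w_0$ and $F(1)=w_1$. As $\om$ is analytic, $F$ is smooth, and differentiating \eqref{belt} shows that it is harmonic.

\emph{Becker's criterion} \cite{Be}. If $h$ is analytic and locally univalent in $\SD$ and $(1-|z|^2)|h''/h'|\leq\kappa\leq1$, then $h$ is univalent. If $\kappa<1$, it has a quasiconformal extension to the plane.

\section{Preparatory lemmas}

\subsection{Transition maps} Let $f=h+\overline g$ and $F$ be univalent solutions with the same image. We call $\si=f^{-1}\circ F$ their \emph{transition map}. It is a $K^2$-quasiconformal diffeomorphism of $\SD$.

\begin{lemma}\label{lem-trans}
The transition map satisfies
\[
|\si_{\bar z}|=|\si_z|\tanh d(\om,\om\circ\si).
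\]
If $\si(0)=0$, then $\si(z)/z$ is continuous on $\cD$, with value $F_z(0)/f_z(0)$ at the origin.
\end{lemma}

\begin{proof}
Differentiating $F=f\circ\si$ gives
\[
F_z=h'(\si)\si_z+\overline{g'(\si)\si_{\bar z}},\qquad \overline{F_{\bar z}}=\overline{h'(\si)\si_{\bar z}}+g'(\si)\si_z .
\]
Equation \eqref{belt} for $F$ therefore reads
\[
\big(1-\om\,\overline{\om(\si)}\big)\,\overline{h'(\si)\si_{\bar z}}=\big(\om-\om(\si)\big)\,h'(\si)\si_z ,
\]
which proves the first claim. If $\si(0)=0$, it follows that $\si_{\bar z}(0)=0$ and $F_z(0)=h'(0)\si_z(0)$.
\end{proof}

\begin{lemma}\label{lem-compact}
\emph{(a)} There is $C=C(k)$ such that every transition map satisfies $(1-|z|^2)|\si_z|\leq C(1-|\si|^2)$.

\emph{(b)} For each $\eta>0$ there is $\ep=\ep(k,\eta)>0$ such that, if $\|\om^*\|\leq\ep$ and $\si(0)=0$, then $|\si(z)/z-\mu|\leq\eta$ on $\cD$ for some $\mu\in\ST=\partial\SD$.
\end{lemma}

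\begin{proof}
Consider all pairs $f,F$ of harmonic $K$-quasiconformal maps of $\SD$, possibly with different dilatations, that fix $0$ and have a common image of conformal radius $1$ at $0$. Write $f=\Phi\circ\chi_1$ and $F=\Phi\circ\chi_2$, where $\Phi$ is the normalized Riemann map. By the theorems of Koebe and Mori, the triples $(\Phi,\chi_1,\chi_2)$ form a compact family. Along a convergent sequence the derivatives of $f$ and $F$ converge locally uniformly, by harmonicity, and the limits have nonzero Jacobians. Hence the maps $f^{-1}\circ F=\chi_1^{-1}\circ\chi_2$ form a family that is compact for uniform convergence on $\cD$ together with local $C^1$ convergence in $\SD$.

In particular their derivatives at $0$ are bounded. We obtain (a) by applying this to $f\circ\vp_{\si(z)}$ and $F\circ\vp_z$, after translating and dilating the image.

If $\|\om_n^*\|\to0$, then by Lemma~\ref{lem-trans} every limit of corresponding transition maps that fix $0$ is conformal, hence a rotation. This gives (b).
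\end{proof}

\subsection{Large displacements} The next lemma controls the points that are moved far in terms of the boundary values.

\begin{lemma}\label{lem-far}
For each $K_1\geq1$ there are $R\geq1$ and $C>0$ with the following property. Let $\si$ be a $K_1$-quasiconformal map of $\SD$ onto itself, $u(z)=|\si(z)-z|$ and $E=\{z\in\SD: d(z,\si(z))>R\}$. Then $1-|z|\leq2u(z)$ on $E$, and
\[
\int_E u(z)\,d(z,\si(z))\,|\si_z|\,dA\leq C\int_\ST u^2\,d\theta .
\]
\end{lemma}

\begin{proof}
Let $\nu_z$ be harmonic measure at $z$. We claim that, for suitable $R$,
\begin{equation}\label{poisson}
u(z)\leq C\int_\ST u\,d\nu_z,\qquad z\in E .
\end{equation}
Let $0<\ep<1/4$ and $\sinh R=\ep^{-2}$. Fix $z\in E$ and put $w=\si(z)$, $D=|z-w|$. Then $(1-|z|^2)(1-|w|^2)<\ep^4D^2$. So one of the points $z,w$, which we call $x$, satisfies $1-|x|^2<\ep^2D$. Call the other one $y$, and consider the arcs
\[
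I=\{\ze\in\ST:|\ze-x|\geq\ep D\},\qquad J=\{\ze\in\ST:|\ze-x|\leq2\ep D\}.
\]
The Poisson kernel at $x$ is at most $\ep^2D|\ze-x|^{-2}$, so $\nu_x(I)\leq C\ep$. On $J$ the Poisson kernel at $y$ is at most $2/|\ze-y|\leq4/D$, so $\nu_y(J)\leq C\ep$.

Mori's theorem for $\vp_z^{-1}\circ\si^{-1}\circ\vp_w$ gives $\nu_z(\si^{-1}A)\leq C\nu_w(A)^{1/K_1}$ for every arc $A$. Let $S=I\cup\si^{-1}J$ if $x=z$, and $S=J\cup\si^{-1}I$ if $x=w$. We fix $\ep=\ep(K_1)$ so small that $\nu_z(S)\leq1/2$. Since $u\geq\ep D$ on $\ST\setminus S$, \eqref{poisson} follows.

On $E$ we have $|1-\bar z\si|\leq2u$. Hence $1-|z|$ and $1-|\si|$ are at most $2u$, and the functions
\[
\ell_1=\log\frac{2eu}{1-|z|},\qquad \ell_2=\log\frac{2eu}{1-|\si|}
\]
are at least $1$. From $e^d\leq2\cosh d$ we get $d(z,\si)\leq(\ell_1+\ell_2)/2\leq\ell_1\ell_2$.

Let $M(\theta)$ be the supremum of the right side of \eqref{poisson} over the radius ending at $e^{i\theta}$. By the Hardy--Littlewood maximal theorem,
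\[
\int_Eu\,\ell_1^2\,dA\leq\int_0^{2\pi}M\int_0^{2M}\log^2\frac{2eM}{y}\,dy\,d\theta=C\int_0^{2\pi}M^2d\theta\leq C\int_\ST u^2d\theta .
\]
We apply the same estimate to $\si^{-1}$ and change variables. As $|\si_z|^2$ is at most $K_1$ times the Jacobian, we obtain
\[
\int_Eu\,\ell_2^2\,|\si_z|^2\,dA\leq C\int_\ST|\si^{-1}(z)-z|^2d\theta=C\int_\ST u^2d\theta .
\]
To see the last equality, write $\si(e^{i\theta})=e^{i(\theta+\gamma(\theta))}$. The two boundary integrals differ by $\int_0^{2\pi}|e^{i\gamma}-1|^2\,d\gamma(\theta)$, which vanishes because $\gamma$ is continuous, periodic and of bounded variation. The Cauchy--Schwarz inequality now gives the lemma.
\end{proof}

\subsection{Bounded solutions of the $\bar\partial$-equation} This is a variant of the standard estimate in \cite[Ch.~VIII, \S1]{Ga}.

\begin{lemma}\label{lem-dbar}
If $b$ is bounded and compactly supported in $\SD$, then there is $s\in C(\cD)\cap W^{1,2}(\SD)$ with $s_{\bar z}=b$ and $|s|\leq C\|b\|_*$ on $\cD$, where $C$ is absolute.
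\end{lemma}

\begin{proof}
Let $s_0$ be the Cauchy transform of $b$. By duality, its distance in $C(\ST)$ from the analytic polynomials is the supremum of
\[
\left|\frac1{2\pi}\int_\ST s_0\,\phi\,dz\right|=\frac1\pi\left|\int b\,\phi\,dA\right|
\]
over polynomials $\phi$ in the unit ball of $H^1$. By \eqref{embed}, we can subtract a polynomial from $s_0$ to get $s$ with $|s|\leq C\|b\|_*$ on $\ST$. The Cauchy--Pompeiu formula for $s\circ\vp_a$ at the origin gives $|s(a)|\leq\max_\ST|s|+\|b\|_*/\pi$.
\end{proof}

\subsection{A family of target domains}\label{sub-family} In this subsection $0<k\leq1/20$. Call $\beta$ \emph{admissible} if it is analytic on $\cD$, $\beta(0)=0$ and $(1-|z|^2)|\beta'|\leq1/2$ in $\SD$. Define the solution $f=f_\beta=h+\overline g$ by
\[
h'=e^\beta,\qquad g'=\om h',\qquad h(0)=g(0)=0 .
\]
The following lemma adapts an argument from \cite[\S5]{Ef}.

\begin{lemma}\label{lem-pencil}
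The quotient $q(\ze,z)=(h(\ze)-h(z))/(\ze-z)$ has no zeros on $\cD\times\cD$, and
\begin{equation}\label{chord}
f(\ze)-f(z)=(\ze-z)\,q(\ze,z)\,(1+\kappa),\qquad|\kappa|\leq3k,
\end{equation}
where $\kappa$ depends on $\ze,z\in\cD$. In particular $f$ is bi-Lipschitz on $\cD$.
\end{lemma}

\begin{proof}
By Becker's criterion $h$ is injective on $\cD$, and $h'\neq0$ there. For $|a|\leq1/(3k)$ we have
\[
(1-|z|^2)\left|\frac{(h+ag)''}{(h+ag)'}\right|=(1-|z|^2)\left|\beta'+\frac{a\om'}{1+a\om}\right|\leq\frac12+\frac12,
\]
so $h+ag$ is univalent in $\SD$. This forces $|g(\ze)-g(z)|\leq3k|h(\ze)-h(z)|$ in $\SD$, and by continuity in $\cD$.
\end{proof}

Note that $|\arg(1+\kappa)|\leq\pi/16$ in \eqref{chord}.

\begin{lemma}\label{lem-zero}
Let $0<r\leq1$ and let $F_1\neq F_2$ be univalent solutions that fix $0$ and map $\SD$ onto $f(r\SD)$. Then $w=F_1-F_2$ has no zeros in $\cD\setminus\{0\}$, and $w_z(0)\neq0$.
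\end{lemma}

\begin{proof}
Write $F_j=f(r\si_j)$, where $\si_j$ is a $K^2$-quasiconformal map of $\SD$ onto itself fixing $0$, and factor $w=\Psi\circ\chi$. By Mori's theorem, $\Psi$ is H\"older continuous on $\cD$ with exponent $K^{-3}>1/4$.

On $\ST$ write $\si_j=e^{i\psi_j}$. By \eqref{chord}, $w$ is there a real multiple of $(1+\kappa)\lambda$, where
\[
\lambda=i\,q(r\si_1,r\si_2)\,e^{i(\psi_1+\psi_2)/2}
\]
is H\"older continuous, has no zeros and has winding number $1$. By Privalov's theorem on conjugate functions there is $H$, analytic in $\SD$ and continuous on $\cD$, such that $\lambda\circ\chi^{-1}$ is a positive multiple of $ze^H$ on $\ST$.

The function $Q=\Psi e^{-H}/z$ is analytic in $\SD$, continuous on $\cD$ and not identically zero. On $\ST$ it satisfies $\re Q^4\geq|Q|^4/\sqrt2$. Harnack's inequality gives $\re Q^4\geq c(1-|z|)$, and therefore
\[
|\Psi(z)|\geq c'|z|(1-|z|)^{1/4},\qquad z\in\SD,
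\]
with $c'>0$. In view of the H\"older exponent, $\Psi$ cannot vanish on $\ST$. Its only zero is thus a simple one at the origin. So $w$ is injective near $0$, and $w_z(0)\neq0$ by Lewy's theorem.
\end{proof}

By Bojarski's theorem and Lemma~\ref{lem-zero}, for each $t\in\SR$ there is exactly one univalent solution $F_{\beta,r,t}$ onto $f_\beta(r\SD)$ with
\[
F_{\beta,r,t}(0)=0,\qquad F_{\beta,r,t}(1)=f_\beta(re^{it}).
\]
Write $F_{\beta,r,t}=f_\beta(r\si_{\beta,r,t})$. Both $F_{\beta,r,t}$ and $\si_{\beta,r,t}$ depend continuously on $(\beta,r,t)$, all functions being given the uniform norm on $\cD$. Indeed, the maps $\si_{\beta,r,t}$ lie in a compact family, and uniqueness identifies every subsequential limit. Also $\si_{\beta,1,0}$ is the identity.

\section{Proof of Theorem~\ref{thm-unique}}

In this section $C$ denotes constants that depend only on $k$, and $V=V(\om)$. Let $f$ and $F$ be harmonic Riemann mappings with the same data. After composing with $\vp_{z_0}$ we may take $z_0=0$. The transition map $\si$ then fixes $0$, and $\si(z)/z$ is positive at the origin. By \eqref{V-compare} and Lemma~\ref{lem-compact}(b), if $V$ is small enough then
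\begin{equation}\label{near-id}
|\si(z)/z-1|\leq\tfrac1{10},\qquad z\in\cD .
\end{equation}
Let $u,R,E$ be as in Lemma~\ref{lem-far}, with $K_1=K^2$. Since $1-|z|\leq2u$ on $E$, we have $|z|>1/2$ there.

We first estimate $\si_{\bar z}$ outside $E$. Let
\[
m(z)=\frac1{1-|z|^2}\max_{d(z,\ze)\leq R}|\om^*(\ze)| .
\]
Outside $E$ the numbers $1-|z|^2$ and $1-|\si|^2$ are comparable. Hence $|\si_z|\leq C$ by Lemma~\ref{lem-compact}(a), and $d(z,\si)\leq Cu/(1-|z|^2)$. Lemma~\ref{lem-trans} now gives
\begin{equation}\label{off-E}
|\si_{\bar z}|\leq C\,m\,u\qquad\text{in }\SD\setminus E .
\end{equation}
Since $|p|$ is subharmonic,
\[
m(z)\leq\frac{C}{(1-|z|^2)^2}\int_{d(z,\ze)\leq R+1}|p(\ze)|\,dA(\ze),
\]
and Fubini's theorem yields $\int m|z|^{-1}dA\leq C\int|p|\,dA\leq CV$. The same holds for each $\om\circ\vp_a$, so $\|m\|_*\leq CV$.

For $1/2<r<1$ let $E_r=E\cup\{r\leq|z|<1\}$. Put $b=\si_{\bar z}/(\si-z)$ at the points of $\SD\setminus E_r$ where $\si\neq z$, and $b=0$ elsewhere. By \eqref{off-E}, $b$ is bounded and $\|b\|_*\leq CV$. If $V$ is small enough, independently of $r$, Lemma~\ref{lem-dbar} provides $s$ with $s_{\bar z}=b$ and $|s|\leq1/10$. Then
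\begin{equation}\label{dbar-X}
\big((\si-z)e^{-s}\big)_{\bar z}=e^{-s}\si_{\bar z}\mathbf 1_{E_r}.
\end{equation}
The function $Z=(\si/z-1)e^{-s}$ is therefore analytic in $|z|<1/2$, and it belongs to $C(\cD)\cap W^{1,2}(\SD)$. The Cauchy--Pompeiu formula for $Z^2$ reads
\[
Z(0)^2-\frac1{2\pi}\int_\ST Z^2\,d\theta=-\frac2\pi\int_{E_r}\frac{(\si-z)\,e^{-2s}\,\si_{\bar z}}{z^3}\,dA .
\]

The two terms on the left cannot cancel. At the origin $\si/z$ is real, so $\re Z(0)^2\geq0$. On $\ST$ we have $|\si/z|=1$, so $Z^2=-u^2e^{-2s}\si/z$, and $\re Z^2\leq-u^2/2$ by \eqref{near-id}. Taking real parts and letting $r\to1$, we find
\[
\int_\ST u^2d\theta\leq C\int_Eu\,|\si_{\bar z}|\,dA .
\]
By Lemma~\ref{lem-trans}, $|\si_{\bar z}|\leq\|\om^*\|\,d(z,\si)\,|\si_z|$. Hence Lemma~\ref{lem-far} and \eqref{V-compare} give
\[
\int_\ST u^2d\theta\leq CV\int_\ST u^2d\theta .
\]
If $CV<1$, then $u=0$ on $\ST$, and $E$ is empty by \eqref{poisson}.

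Finally we apply the Cauchy--Pompeiu formula to $(\si-z)e^{-s}$, which vanishes on $\ST$. By \eqref{dbar-X}, for each $a\in\SD$,
\[
|\si(a)-a|\leq C\int_{r\leq|z|<1}\frac{|\si_{\bar z}|}{|z-a|}\,dA .
\]
The right side tends to $0$ as $r\to1$. Thus $\si$ is the identity and $F=f$. \qed

\section{Proof of Theorem~\ref{thm-many}}

In this section $C$ denotes absolute constants. We assume $k\leq1/20$ and use a parameter $0<\de\leq1/2$. Both will be restricted further by absolute bounds.

Choose a disk $B$ with closure in $\SD$ such that
\[
L=\|p\,\mathbf 1_B\|_*>C_0n .
\]
The number $L$ is finite. Replacing $\om$ by $\om\circ\vp_a$ and $B$ by $\vp_a^{-1}(B)$ for a suitable $a$, we may assume that $\int_B|p||z|^{-1}dA\geq L/2$. This point $a$ will be the $z_0$ of the theorem. As $(1-|z|^2)|p|\leq1$, it follows that
\begin{equation}\label{mass}
\int_B|p|\,dA\geq L/2-2\pi .
\end{equation}

\subsection{The choice of the domain} For measurable $v$ on $B$ with $|v|\leq1$, define $\beta_v$ by
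\[
\beta_v'(z)=\frac{i\de}{2\pi}\int_B\frac{v(\ze)}{(1-z\bar\ze)^3}\,dA(\ze),\qquad\beta_v(0)=0 .
\]
These functions are analytic on $\cD$ and form a compact convex set $\cB\subset C(\cD)$. Let $\rho(z)\leq1$ be the Euclidean radius of the disk $\vp_z^{-1}(B)$. The substitution $\ze=\vp_z(\xi)$ and the inequality $|1+\bar z\xi|\geq|z+\xi|$ give
\begin{equation}\label{bloch}
(1-|z|^2)|\beta_v'(z)|\leq\frac\de{2\pi}\int_{\vp_z^{-1}(B)}\frac{dA(\xi)}{|1+\bar z\xi|}\leq\de\rho(z).
\end{equation}
So each $\beta\in\cB$ is admissible, and \S\ref{sub-family} applies.

Write $f=f_\beta$, $F_t=F_{\beta,1,t}$ and $\si_t=\si_{\beta,1,t}$. By Lemmas~\ref{lem-trans} and~\ref{lem-zero}, the function $(\si_t(z)-z)/(iz)$ is continuous and has no zeros on $(0,2\pi)\times\cD$. Let $\Theta(t,z)$ be its continuous argument with $\Theta(t,1)=t/2$.

Let $Y$ be given by \eqref{def-Y} for $w=F_t-f$. We have
\[
\frac{Y}{izh'}=\frac{\si_t-z}{iz}\cdot\frac{q(\si_t,z)}{h'}\cdot\frac{Y}{h\circ\si_t-h}.
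\]
By \eqref{def-Y} and \eqref{chord}, the principal argument of the last factor is at most $\pi/8$ in modulus, and this factor tends to $1$ at the origin. Let $\log q$ be the branch with $\log q(z,z)=\beta(z)$. Then
\begin{equation}\label{Y-form}
Y=iz\,e^{\beta+s},
\end{equation}
where $s$ is continuous on $\cD$ and has imaginary part
\[
\tau=\Theta(t,\cdot)+\im\big(\log q(\si_t,z)-\beta\big)+\operatorname{Arg}\frac{Y}{h\circ\si_t-h}.
\]
In particular $\tau(0)=\Theta(t,0)$.

As $t\to0$, $\si_t$ tends to the identity, uniformly for $\beta\in\cB$. Hence the first two terms of $\tau$ tend to $0$ uniformly on $\ST$. We fix $t=t_0\in(0,\pi/2)$ so that
\begin{equation}\label{bdry}
|\tau|<1\quad\text{on }\ST,\qquad\text{for all }\beta\in\cB .
\end{equation}
By \eqref{vekua}, the function $b=s_{\bar z}$ equals $-\bar p\,\overline Y/Y$. Thus $|b|=|p|$, and $v=|b|/b$ is defined almost everywhere. The map $\beta\mapsto\beta_v$ sends $\cB$ into itself, and it is continuous by dominated convergence. By Schauder's theorem it has a fixed point. From now on $\beta$ is this fixed point.

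\subsection{The angle at the origin} We will show that $\tau(0)$ is large. From \eqref{Y-form},
\[
b=\bar p\,\frac{\bar z}{z}\,e^{-2i(\im\beta+\tau)} .
\]
Since $(\bar p)_z=\bar\om|p|^2$, we obtain
\begin{equation}\label{bz}
\Delta\tau=4\im b_z,\qquad b_z=-b\beta'+T,\qquad |T|\leq|p|^2+\frac{|p|}{|z|}+|p||\nabla\tau| .
\end{equation}
The function $s$ is smooth in $\SD\setminus\{0\}$. Near the origin $\nabla s$ is bounded and $\nabla b=O(1/|z|)$, so these identities also hold in $\SD$ in the sense of distributions.

We need two bounds, uniform in $a\in\SD$:
\begin{equation}\label{two-bounds}
\int G_a\Big(|p|^2+\frac{|p|}{|z|}\Big)dA\leq C,\qquad\int G_a|p\beta'|\,dA\leq\frac{\de L}2+C .
\end{equation}
The first follows from \eqref{energy}, because $|p|/|z|\leq|z|^{-1}+1+|p|^2$. In the second, the integral over $B$ is at most $\de L/2$ by \eqref{green} and \eqref{bloch}. For the rest, by \eqref{energy}, \eqref{bloch} and the Cauchy--Schwarz inequality, it suffices to bound
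\[
\int_{\SD\setminus B}G_a\,\frac{\rho^2}{(1-|z|^2)^2}\,dA .
\]
This integral does not change when an automorphism is applied to $a$ and $B$, so we may compute it for $B=r\SD$. Then $\rho=r(1-|z|^2)/(1-r^2|z|^2)$, and the integral is at most $2\pi(1-r)^{-2}\int_r^1x\log(1/x)\,dx\leq\pi$.

By \eqref{bdry}, $|\tau|\leq1$ on $|z|=r$ for all $r$ close to $1$. Let $G_a^r\leq G_a$ be Green's function of $r\SD$, extended by zero, and let
\[
D_r=\sup_{|a|<r}\int G_a^r\,|b_z|\,dA<\infty .
\]
Green's formula for $\tau$ shows that $|\tau|\leq1+D_r$ in $r\SD$. Green's formula for $\tau^2$ then gives
\[
\int G_a^r|\nabla\tau|^2dA\leq\pi+\int G_a^r|\tau\Delta\tau|\,dA\leq4(1+D_r)^2 .
\]
Together with \eqref{energy}, \eqref{bz} and \eqref{two-bounds}, this implies
\[
\int G_a^r|T|\,dA\leq3kD_r+C,\qquad D_r\leq\frac{\de L}2+3kD_r+C .
\]
Hence $D_r\leq\de L+C$. Taking $a=0$ and letting $r\to1$, we get
\begin{equation}\label{D-bound}
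\int G\,|b_z|\,dA\leq\de L+C ,
\end{equation}
and Green's formula for $\tau$ at the origin yields
\begin{equation}\label{tau-lower}
\frac\pi2\,\tau(0)\geq\im\int G\,b\beta'\,dA-3k\de L-C .
\end{equation}

It remains to estimate the main term. Let
\[
\Pi b(\ze)=\frac2\pi\int\frac{(1-|z|^2)\,b(z)}{(1-z\bar\ze)^3}\,dA(z),\qquad W(z,\ze)=\frac{1-|z|^2}{1-z\bar\ze}.
\]
For fixed $\ze\neq0$, the function $bW^2$ tends to $0$ as $|z|\to1$ and equals $b(\ze)$ at $z=\ze$. Moreover $W_z=(\bar\ze-\bar z)(1-z\bar\ze)^{-2}$. The conjugate Cauchy--Pompeiu formula therefore gives
\[
b(\ze)-\Pi b(\ze)=-\frac1\pi\int\frac{b_z(z)\,W(z,\ze)^2}{\bar z-\bar\ze}\,dA(z).
\]
The substitution $\ze=\vp_z(\xi)$ shows that
\[
\int\frac{|W(z,\ze)|^2}{|z-\ze|}\,dA(\ze)=(1-|z|^2)\int\frac{dA(\xi)}{|\xi||1+\bar z\xi|}\leq C\,G(z).
\]
So $\int|b-\Pi b|\,dA\leq C\de L+C$ by \eqref{D-bound}. We now use that $\beta=\beta_v$ with $vb=|p|$. By Fubini's theorem and \eqref{mass},
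\[
\im\int(1-|z|^2)\,b\beta'\,dA=\frac\de4\re\int_Bv\,\Pi b\,dA\geq\frac\de4\Big(\frac L2-C\de L\Big)-C .
\]
By \eqref{green} we have $0\leq2G-(1-|z|^2)\leq(1-|z|^2)^2/|z|$, while $|b\beta'|\leq(1-|z|^2)^{-2}$. Hence replacing $1-|z|^2$ by $2G$ changes the left side by at most $2\pi$. Inserting the result in \eqref{tau-lower} we arrive at
\[
\frac\pi2\,\tau(0)\geq\de L\Big(\frac1{16}-C\de-3k\Big)-C .
\]
We fix $\de$ and $k_0$ so that the bracket is at least $1/32$ for $k\leq k_0$. If $C_0$ is large enough, then
\begin{equation}\label{large}
\Theta(t_0,0)=\tau(0)>(n+1)\pi .
\end{equation}

\subsection{Counting the mappings} We keep $\beta$ fixed and let $t$ vary again. Since $\|\om^*\|\leq k$ and $\si_t(1)=e^{it}$, Lemma~\ref{lem-compact}(b) allows us to choose $k_0$ so that, in addition,
\begin{equation}\label{near-rot}
|\si_t(z)/z-e^{it}|\leq\tfrac12,\qquad z\in\cD,\ t\in\SR .
\end{equation}
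For $t=\pi/2$ the values of $(\si_t-z)/(iz)$ then lie within $1/2$ of $1+i$. Consequently $0<\Theta(\pi/2,0)<\pi/2$.

Let $\alpha_r(t)=(F_{\beta,r,t})_z(0)$. By harmonicity and \S\ref{sub-family}, it is continuous in $(r,t)$. By Lemma~\ref{lem-trans}, $\alpha_1(t)$ is the value of $\si_t/z$ at the origin. Hence, for $0<t<2\pi$,
\[
\alpha_1(t)\neq1,\qquad\im\alpha_1(t)=|\alpha_1(t)-1|\cos\Theta(t,0).
\]
By \eqref{large}, as $t$ runs from $t_0$ to $\pi/2$ the angle $\Theta(t,0)$ passes in turn through $(n+1)\pi,n\pi,\dots,\pi$. At these $n+1$ points $\im\alpha_1$ is nonzero and alternates in sign.

Fix $r<1$ so close to $1$ that the same is true of $\im\alpha_r$ and that $|\alpha_r(t)-e^{it}|<1$ on $[t_0,\pi/2]$. The latter is possible by \eqref{near-rot}. Then $\alpha_r(t)$ is real at $n$ distinct points of $(t_0,\pi/2)$, and it is necessarily positive there.

The corresponding mappings $F_{\beta,r,t}$ take different values at $1$. All of them are harmonic Riemann mappings onto $\Om=f(r\SD)$, with $0$ sent to $0$, and $\partial\Om$ is an analytic Jordan curve. \qed

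\section{Small dilatations}\label{sect-small}

\begin{proof}[Proof of Theorem~\ref{thm-char}]
If (i) holds, then for small $t$ we have $\|t\om\|_\infty\leq1/2$ and, by \eqref{V-compare}, $V(t\om)=O(|t|)$. So (ii) follows from Theorem~\ref{thm-unique}. Clearly (ii) implies (iii).

If (i) fails, then $V(t\om)=\infty$ for all small $t\neq0$. Theorem~\ref{thm-many} then applies to $t\om$ with every $n$, and (iii) fails.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\om$ be a polynomial of degree at most $N$ with $\|\om\|_\infty\leq k\leq1/3$. Bernstein's inequality gives $|p|\leq2kN$, so the annulus $|z|>1-1/N$ contributes at most $4\pi k$ to $\int|p|P_a\,dA$. By \eqref{green} and \eqref{energy}, the rest contributes at most
\[
\Big(2\int G_a|p|^2dA\Big)^{1/2}\Big(\int_{|z|\leq1-1/N}\frac{P_a}{1-|z|^2}\,dA\Big)^{1/2}\leq Ck\sqrt{\log N}.
\]
Thus $V(\om)\leq Ck\sqrt{\log N}$, and Theorem~\ref{thm-unique} gives the lower bound for $k_N$.

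For the upper bound we may assume that $N$ is large. Let $m$ be the largest integer with $2^m\leq N/2$. By a theorem of Paley (see \cite{Fo}), any sequence in the unit ball of $\ell^2$ occurs as the coefficients of $z^{2^j}$, $j\geq1$, of an analytic function bounded by an absolute constant. We prescribe the value $m^{-1/2}$ for $1\leq j\leq m$, take the Fej\'er mean of order $N$, and normalize. This gives a polynomial $\phi$ of degree at most $N$, with $\|\phi\|_\infty\leq1$, whose coefficients of these powers are at least $c\,m^{-1/2}$.

It follows that
\[
\int_0^{2\pi}|\phi'(re^{i\theta})|\,d\theta\geq c'\,2^jm^{-1/2},\qquad 1-2^{-j}\leq r\leq1-2^{-j-1},\quad 1\leq j\leq m .
\]
Integrating in $r$ we get $V(k\phi)\geq c'k\sqrt m/2$. Take $k=C/\sqrt{\log N}$ with $C$ large. Then $V(k\phi)>2C_0$, and $k\leq k_0$ once $N$ is large. By Theorem~\ref{thm-many}, $k\phi$ does not have the uniqueness property.
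\end{proof}

\end{document}
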